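\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\PTIME}{\mathbf{P}}
\newcommand{\BPTIME}{\mathbf{BPTIME}}
\newcommand{\IDE}{\mathsf{I\Delta}_0+\mathrm{Exp}}
\newcommand{\RS}{R\Sigma^b_1\text{-NIA}}
\newcommand{\Th}{\mathsf{T}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\Lang}{\mathrm{Lang}}
\newcommand{\Flip}{\mathtt{Flip}}
\newcommand{\tA}{{\widetilde A}}

\title{Enumerating All of $\BPP$ Through Provable Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antonelli, Dal Lago, Davoli, Oitavem and Pistone characterize $\BPP$ by a
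totality condition, which must be provable, and an error condition, which must
be true. They ask whether truth can be replaced by provability. We show that it
can, in $\IDE$, once a single constant is existentially quantified. Every
language in $\BPP$ has a clocked polytime algorithm whose error is provably
bounded away from $\frac12$. It also has an algorithm whose error is provably at
most $\frac13$ on every input, and whose running time is provably polynomial up
to an exponentially decaying tail. Each of these facts gives an effective
enumeration of exactly $\BPP$. The constant can be made explicit if and only if
$\BPP$ has a complete problem. We do not settle this last question, but we show
that it has a negative answer relative to the multilinear extension of an
elementary oracle. Relative to the same oracle our tail bound is essentially
optimal, none of the provable subclasses $\BPP_\Th$ has a complete problem, and
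adding $\Con(\Th)$ to a sound recursively enumerable theory $\Th$ always
enlarges $\BPP_\Th$.
\end{abstract}

\section{Introduction}\label{sec:intro}

One of the ways in which logic describes a complexity class is to exhibit a
formal system that certifies enough algorithms for the class, and no others. The
model for such results is Buss's theorem that the functions
$\Sigma^b_1$-definable in $S^1_2$ are the polytime ones~\cite{Buss}. Running
through the proofs of the system then produces a list of algorithms that all
meet the requirements of the class and together solve all of its problems.

For $\BPP$ there are two requirements to certify: the algorithm must be fast,
and on each input one answer must be markedly more likely than the other.
Antonelli, Dal Lago, Davoli, Oitavem and Pistone~\cite{ADDOP} capture the first
requirement by provable totality in a bounded theory $\RS$. They express the
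second by an arithmetical sentence $\mathsf{NotErratic}[G]$, and obtain a
characterization of $\BPP$ in which this sentence has to be \emph{true}. Asking
instead that it be \emph{provable} in a theory $\Th$ gives a subclass
$\BPP_\Th$, and they show that $\BPP_{\IDE}$ contains polynomial identity
testing. They leave open whether $\BPP$ has a purely proof-theoretic
characterization and whether its algorithms can be enumerated. They also ask how
$\BPP_\Th$ depends on $\Th$, and whether it has complete problems.

We give two purely proof-theoretic characterizations of the whole of $\BPP$,
with no complexity assumption. Both use only $\IDE$ for the probabilistic
reasoning. They differ from the definition of $\BPP_\Th$ in one respect: the
sentence to be proved asserts that a suitable constant exists, without naming
it. In the first characterization the constant measures the distance of the
error from $\frac12$. In the second the error is at most $\frac13$ everywhere,
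and the constant is the multiplicative factor in the running time.

The strongest statement one could hope for is $\BPP=\BPP_\Th$ for a consistent
recursively enumerable (r.e.) theory $\Th$. \emph{We neither prove nor refute
it.} A refutation would give $\PTIME\ne\BPP$~\cite[Section~5]{ADDOP}. We show
that a proof cannot algebrize in the sense of Aaronson and Wigderson~\cite{AW},
even if the certified algorithms are granted subexponential time.

Our contributions are the following.
\begin{itemize}
\item We replace the semantic condition in the characterization of~\cite{ADDOP}
by a condition provable in $\IDE$ (Theorem~\ref{thm:first}). Hence $\BPP$ is
enumerated by clocked machines, each of which has bounded error on all inputs.
\item We show that every language in $\BPP$ has an algorithm that is provably
non-erratic in the exact sense of~\cite{ADDOP}, and whose running time is
provably polynomial with an exponential tail (Theorem~\ref{thm:second}). The
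degree of the polynomial is preserved.
\item We show that naming the constant, in either theorem, is equivalent to
$\BPP=\BPP_\Th$ for some consistent r.e.\ theory, and to the existence of a
complete problem (Theorem~\ref{thm:equiv}).
\item We construct a single algebraic oracle relative to which these statements
fail, no class $\BPP_\Th$ has a complete problem, and
$\BPP_\Th\subsetneq\BPP_{\Th+\Con(\Th)}$ for every sound r.e.\ $\Th$
(Theorem~\ref{thm:oracle} and Corollary~\ref{cor:oracle}).
\end{itemize}

\subparagraph*{Related Work}
The closest work is~\cite{ADDOP}. The characterizations of $\BPP$
in~\cite{DLPT,EG} also rest on a semantic condition. Je\v r\'abek~\cite{Jerabek}
formalizes randomized classes in bounded arithmetic. More recently, the
Schwartz--Zippel lemma for polynomial degree was proved in $S^1_2$~\cite{AT} and
in the theory $\mathsf{APX}_1$~\cite{CLOW}. These results and the identity
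testing theorem of~\cite{ADDOP} give explicit bounds for one problem. They are
not subsumed by ours, which concern all problems.

Section~\ref{sec:char} uses the old device of \emph{looking back}: a machine
spends part of its time searching for a violation of its promise, and accepts
nothing once it has found one. The device goes back to Ladner~\cite{Ladner}. It
is the usual way to present a semantic class by total deciders
\cite{Schoening,Regan}; see also~\cite{Naidenko} for
$\mathbf{NP}\cap\mathbf{coNP}$. By itself it leaves inputs on which the machine
violates the promise. What we add is that the listed machines meet their error
bound on \emph{every} input, provably so. For this we use two other familiar
tools, sequential testing~\cite{Wald} and a rarely executed exhaustive search.

The link between complete problems and enumerations of machines, and its
connection with provability, are due to Hartmanis and Hemachandra~\cite{HH},
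Kowalczyk~\cite{Kowalczyk} and Ambos-Spies~\cite{AS}.
Theorem~\ref{thm:equiv} adapts their arguments. Ordinary oracles relative to
which probabilistic classes lack complete sets appear in~\cite{Sipser,HH,HJV}.
Our oracle follows their strategy of making a machine either wrong or erratic.
It passes to multilinear extensions through the transfer principle of~\cite{AW}
(see also~\cite{CHR}) and a communication lower bound of G\"o\"os et
al.~\cite{GHRSSY}, which builds on work of Gavinsky~\cite{Gavinsky}. As far as
we know, both the algebrization barrier and the relativized results on the
classes $\BPP_\Th$ are new.

\section{On the Enumeration of $\BPP$}\label{sec:enum}

In Gill's original definition~\cite{Gill}, a polytime machine has bounded error
if its error is at most some constant smaller than $\frac12$. This is also how
the class is described in Sections~1 and~2 of~\cite{ADDOP}. The formal
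definition there fixes the constant to $\frac13$. Another common variant bounds
the running time only in expectation. All three define the same languages,
because a machine of one kind can be converted into a machine of another by
repetition or truncation.

These conversions need to know the constants, and so they need not be effective.
The enumeration problem can therefore have different answers for the different
kinds of machines. The table lists what we prove. In each row the question is
whether some r.e.\ set of machines of the given kind decides exactly the
languages of $\BPP$. The constant $c$ depends on the machine and is not supplied
with it.

\begin{center}\small
\begin{tabular}{l|l|l}
Error on every input & Running time & Enumerable?\\ \hline
at most $\frac12-\frac1c$ & polynomial clock & yes\\
at most $\frac13$ & $\Pr[\text{time}>cj(n+1)^k]\le2^{-j}$ & yes\\
at most $\frac13$ & polynomial clock & iff there is a complete problem\\
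at most $\frac13$ & $2^{o(n)}$ in the worst case & not relative to our oracle
\end{tabular}
\end{center}

The first row answers the enumeration question of~\cite{ADDOP} for Gill's
machines. The third row is the version that remains open.

\section{Arithmetic and Probabilistic Machines}\label{sec:prelim}

\subparagraph*{Theories.}
We identify numbers with binary strings. We use the standard facts that $\IDE$
proves the totality and the defining equations of the Kalm\'ar elementary
functions, and proves induction for elementary predicates~\cite{HP,Bek}. In
particular it can count the strings of a given length that have an elementary
property. Every probability below is a ratio of such counts.

A \emph{theory} is any extension of $\IDE$. For an r.e.\ theory $\Th$ we fix an
elementary axiomatization that explicitly includes $\IDE$, and we write
$\Con(\Th)$ for the corresponding consistency statement. By provable
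$\Sigma^0_1$-completeness, $\IDE+\Con(\Th)$ proves that every $\Pi^0_1$ theorem
of $\Th$ is true~\cite{Bek}. Likewise, a consistent theory proves only true
$\Pi^0_1$ sentences.

\subparagraph*{Machines.}
A \emph{machine} is a multitape probabilistic Turing machine that tosses at most
one coin per step, and accepts or rejects when it halts. We say that $N$
\emph{halts on $x$ within $s$ steps} if it does so for every sequence of coins.
In that case $p_N(x)$ is its acceptance probability. The machine is \emph{total}
if for every $x$ there is such an $s$, and then
$\Lang(N)=\{x\mid p_N(x)>\frac12\}$.

We say that $N$ is \emph{erratic at $x$} if it halts on $x$ within some number
of steps and $\frac13<p_N(x)<\frac23$. The $\Pi^0_1$ sentence $\NE(N)$ states
that $N$ is erratic at no input, that is, \emph{non-erratic}.

A \emph{clocked} machine comes with a polynomial $t(n)=a(n+1)^k$, where
$a,k\ge1$. Any run that has not finished after $t(|x|)$ steps is stopped and
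rejects. The class $\BPTIME(n^k)$ consists of the languages of non-erratic
machines with a clock of degree $k$, and $\BPP$ is the union of these classes.

\subparagraph*{Formulas.}
We recall the setting of~\cite{ADDOP}. The theory $\RS$ is the string version of
$S^1_2$ with an additional unary predicate $\Flip$, whose values are read as
independent fair coins. For a $\Sigma^b_1$-formula $G(x,y)$, let $\mu_G(x,y)$ be
the probability that $G(x,y)$ holds. The formula consults $\Flip$ only on
strings of polynomially bounded length. So $\mu_G$ is obtained by counting
finite tables for $\Flip$, and it is an elementary function. We put
\[
\Lang\langle G\rangle=\{x\mid\mu_G(x,\epsilon)>\tfrac12\},\qquad
\mathsf{NotErratic}[G]:=\forall x.\,\exists y\preceq0.\ \mu_G(x,y)\ge\tfrac23,
\]
where $y\preceq0$ means $|y|\le1$. Call $G$ \emph{functional} if
$\RS\vdash\forall x.\exists!y.G(x,y)$.

\begin{defn}[Class $\BPP_\Th$~\cite{ADDOP}]
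A language is in $\BPP_\Th$ if it is $\Lang\langle G\rangle$ for a functional
$\Sigma^b_1$-formula $G$ such that $\Th\vdash\mathsf{NotErratic}[G]$.
\end{defn}

The next three lemmas are routine and are proved in Appendix~\ref{app}. The
first is the correspondence between formulas and machines of~\cite{ADDOP}, with
the added observation that $\IDE$ verifies it.

\begin{lemma}\label{lem:translate}
\begin{enumerate}
\item For every clocked machine $M$ there is a functional $\Sigma^b_1$-formula
$G_M$ such that $\IDE$ proves that $\mu_{G_M}(x,\epsilon)=p_M(x)$ and
$\mu_{G_M}(x,0)=1-p_M(x)$ for all $x$.
\item For every functional $\Sigma^b_1$-formula $G$ there is a clocked machine
$M_G$ such that $\IDE$ proves the following: for all $x$,
$p_{M_G}(x)=\mu_G(x,\epsilon)$, and $\mu_G(x,y)\le1-p_{M_G}(x)$ for every
$y\ne\epsilon$.
\end{enumerate}
Consequently $\BPP_\Th=\{\Lang(M)\mid M\text{ is clocked and }\Th\vdash\NE(M)\}$.
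\end{lemma}

\begin{lemma}[in $\IDE$]\label{lem:tail}
Let $S$ be the number of successes in $72h$ independent trials, each of which
succeeds with the same dyadic probability $p$. If $p\le\frac12$, then
$\Pr[S\ge42h]\le2^{-h}$. If $p\le\frac13$, then $\Pr[S\ge30h]\le2^{-h}$.
\end{lemma}

\begin{lemma}\label{lem:turing}
From a clocked machine $M$ and a clocked deterministic oracle machine $R$ one
can compute a clocked machine $R[M]$ with the following properties. The theory
$\IDE$ proves that $\NE(M)$ implies $\NE(R[M])$ for all $R$. If $M$ is
non-erratic, then $\Lang(R[M])$ is the language decided by $R$ with oracle
$\Lang(M)$. In particular, for consistent $\Th$ the class $\BPP_\Th$ is closed
under polytime Turing reductions.
\end{lemma}

\section{Proof-Theoretic Characterizations of $\BPP$}\label{sec:char}

Let $M$ be an arbitrary clocked machine, with clock $t(n)=a(n+1)^k$. We turn $M$
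into two machines $M^\sharp$ and $M^\flat$. Both satisfy their specification
whether or not $M$ is erratic, and both decide $\Lang(M)$ when it is not.

\subparagraph*{Looking Back.}
Let $S_M$ be the deterministic machine, with no input, that goes through all
strings $x$ in order of length, computes $p_M(x)$ by trying every sequence of
coins, and halts when it finds an $x$ at which $M$ is erratic. Call a length $n$
\emph{blocked} if $S_M$ halts within $n$ steps. For fixed $M$ this is decided in
time $O(n)$.

\begin{lemma}\label{lem:look}
$\IDE$ proves that there is an $n_0$ such that, for every $x$ with $|x|\ge n_0$,
either $|x|$ is blocked or $M$ is not erratic at $x$. If $M$ is non-erratic, no
length is blocked. Otherwise all but finitely many lengths are.
\end{lemma}
\begin{proof}
Argue in $\IDE$, by cases. If $\NE(M)$ holds, then $S_M$ never halts, and we
take $n_0=0$. If $M$ is erratic at some $x_0$, then $S_M$ halts no later than
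when it examines $x_0$. The number of steps needed for this is elementary in
$x_0$, so it exists. We take it as $n_0$, and every $n\ge n_0$ is blocked.
\end{proof}

The proof does not say which case holds. This is the only non-effective step in
the section.

\subparagraph*{$\BPP$ via an Unspecified Error Bound.}
Define
\[
\mathsf{BoundedError}[G]:=\exists c>0.\,\forall x.\,\exists y\preceq0.\
\mu_G(x,y)\ge\tfrac12+\tfrac1c .
\]
The sentence $\mathsf{NotErratic}[G]$ is the instance $c=6$.

\begin{theorem}[First Proof-Theoretic Characterization of $\BPP$]\label{thm:first}
A language $L$ is in $\BPP$ if and only if there is a $\Sigma^b_1$-formula
$G(x,y)$ such that:
\begin{enumerate}
\item $\RS\vdash\forall x.\exists!y.G(x,y)$,
\item $\IDE\vdash\mathsf{BoundedError}[G]$,
\item $L=\Lang\langle G\rangle$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that the three conditions hold. Since $\IDE$ is sound,
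Lemma~\ref{lem:translate} gives a constant $c$ with
$|p_{M_G}(x)-\frac12|\ge\frac1c$ for all $x$. The majority of $O(c^2)$ runs of
$M_G$ then decides $L$ with error at most $\frac13$.

For the converse, let $M$ be any clocked machine. On input $x$, with $t=t(|x|)$,
the clocked machine $M^\sharp$ does the following.
\begin{enumerate}
\item If $|x|$ is blocked, it rejects.
\item Otherwise it runs $M$ on $x$ and tosses $t+2$ further coins. It accepts if
$M$ accepted and the further coins are not all $0$.
\end{enumerate}
We argue in $\IDE$. At a blocked length the acceptance probability is $0$. At
any other length it is $p'=p\,(1-2^{-t-2})$, where $p=p_M(x)$ is an integer
multiple of $2^{-t}$. Thus $p-2^{-t-2}\le p'\le p$, and we have the following.
\begin{itemize}
\item If $p\le\frac12$, then $p'\le\frac12-2^{-t-3}$.
\item If $p>\frac12$, then $p\ge\frac12+2^{-t}$, so $p'\ge\frac12+2^{-t-3}$.
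\item If $p\le\frac13$, then $p'\le\frac13$.
\item If $p\ge\frac23$, then $p\ge\frac23+\frac13\,2^{-t}$, because $3$ does not
divide $2^{t+1}$. So $p'\ge\frac23$.
\end{itemize}
Take $n_0$ from Lemma~\ref{lem:look}. For $|x|\ge n_0$ the last two items give
$|p_{M^\sharp}(x)-\frac12|\ge\frac16$. For $|x|<n_0$ the first two give
$|p_{M^\sharp}(x)-\frac12|\ge2^{-t(n_0)-3}$. Hence $c=2^{t(n_0)+3}$ works for
all $x$. By Lemma~\ref{lem:translate}, the formula $G_{M^\sharp}$ satisfies
Conditions~1 and~2.

Finally, let $L\in\BPP$ and choose a non-erratic $M$ with $\Lang(M)=L$. No
length is blocked, and the first two items show that $\Lang(M^\sharp)=L$.
\end{proof}

\begin{corollary}
The machines $M^\sharp$ form an effective list of clocked machines with bounded
error, and their languages are exactly those of $\BPP$. Every machine in the
list that accepts an infinite language has error at most $\frac13$ on every
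input.
\end{corollary}
\begin{proof}
If $\Lang(M^\sharp)$ is infinite, then $M$ is non-erratic by
Lemma~\ref{lem:look}, and so is $M^\sharp$ by the last two items above.
\end{proof}

\subparagraph*{$\BPP$ via Exponential Tails.}
We now keep the error condition of~\cite{ADDOP} unchanged and move the constant
to the running time. The machine samples $M$ until the answer is clear. If it
never becomes clear, the machine computes the answer exactly.

\begin{theorem}[Second Proof-Theoretic Characterization of $\BPP$]\label{thm:second}
Let $k\ge1$. A language $L$ is in $\BPTIME(n^k)$ if and only if there is a
machine $N$ such that:
\begin{enumerate}
\item $\IDE$ proves that $N$ is total and non-erratic,
\item $\IDE$ proves that there is a $c>0$ such that, for all $x$ and all $j\ge1$,
\[
\Pr\big[N\text{ runs on }x\text{ for more than }c\,j\,(|x|+1)^k\text{ steps}\big]
\le2^{-j},
\]
\item $L=\Lang(N)$.
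\end{enumerate}
Hence $L\in\BPP$ if and only if such an $N$ exists for some $k$.
\end{theorem}
\begin{proof}
Suppose that $N$ is such a machine. Stopping it after $4c(|x|+1)^k$ steps gives
error at most $\frac13+\frac1{16}<\frac12$. A constant number of repetitions
brings the error down to $\frac13$.

For the converse, let $M$ be any machine with clock $t(n)=a(n+1)^k$. On input
$x$, with $t=t(|x|)$, the machine $M^\flat$ does the following.
\begin{enumerate}
\item If $|x|$ is blocked, it rejects.
\item For $h=3,4,\dots,2^t+2$ it performs \emph{round $h$}. It runs $M$ on $x$
independently $72h$ times, and counts the number $S$ of accepting runs. If
$S\ge42h$ it accepts, if $S\le30h$ it rejects, and otherwise it continues.
\item If no round has decided, it computes $p=p_M(x)$ by trying all $2^t$
sequences of coins, and accepts if and only if $p>\frac12$.
\end{enumerate}
We argue in $\IDE$.

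\emph{Error.} At a blocked length there is nothing to prove. Suppose that $|x|$
is not blocked. If $p\le\frac12$, the machine can accept only in step~2. By
Lemma~\ref{lem:tail} it does so with probability at most
$\sum_{h\ge3}2^{-h}\le\frac14$. If $p>\frac12$, it can reject only in a round
with at least $42h$ rejecting runs, and the same bound applies. So $M^\flat$ is
non-erratic, however close $p$ is to $\frac12$.

\emph{Time.} Let $H$ be the last round entered. Put $H=3$ if the machine stops
in step~1, and $H=2^t+3$ if it reaches step~3. A run of $M$ costs $O(t)$ steps
and all counters have $O(t)$ bits. So the running time is at most $bH^2t$, for a
constant $b$ that depends only on $M$. In particular $M^\flat$ is total.

Take $n_0$ from Lemma~\ref{lem:look}, and let $|x|\ge n_0$. We claim that
\begin{equation}\label{eq:rounds}
\Pr[H>h]\le2^{-(3+4+\dots+h)}\qquad\text{for all }h\ge3 .
\end{equation}
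This is clear if $|x|$ is blocked. Otherwise $p\le\frac13$ or $p\ge\frac23$. An
undecided round $i$ has more than $30i$ accepting runs and more than $30i$
rejecting runs. By Lemma~\ref{lem:tail} this has probability at most $2^{-i}$.
The rounds use independent coins, and \eqref{eq:rounds} follows.

Given $j\ge1$, let $h\ge3$ be least with $3+\dots+h\ge j$. Then $h^2\le9j$. This
is trivial for $h=3$, and for $h\ge4$ minimality gives
$j\ge h(h-1)/2-2\ge h^2/9$. A run longer than $9bjt$ steps therefore has $H>h$,
which happens with probability at most $2^{-j}$.

On inputs with $|x|<n_0$, every run takes at most
$c_0=b\,(2^{t(n_0)}+3)^2\,t(n_0)$ steps. Hence Condition~2 holds with
$c=\max(9ab,c_0)$.

Finally, if $M$ is non-erratic then no length is blocked, and the error analysis
shows that $\Lang(M^\flat)=\Lang(M)$.
\end{proof}

Condition~2 implies that the expected running time is $O(n^k)$, and that each
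higher moment is polynomial as well.

\section{Provably $\BPP$ Problems and Explicit Constants}\label{sec:explicit}

We now determine what it would take to supply the constant $c$ together with the
machine. For an r.e.\ theory $\Th$, let $W_\Th$ be the r.e.\ set of clocked
machines $M$ with $\Th\vdash\NE(M)$. Since $\NE(M)$ is $\Pi^0_1$, we have
\begin{equation}\label{eq:refl}
\IDE+\Con(\Th)\vdash\forall M\in W_\Th.\ \NE(M).
\end{equation}

\begin{lemma}\label{lem:univ}
For every r.e.\ set $W$ of clocked machines there is a clocked machine $U_W$
such that $\IDE\vdash(\forall M\in W.\,\NE(M))\to\NE(U_W)$, and every $\Lang(M)$
with $M\in W$ is polytime many-one reducible to $\Lang(U_W)$. In particular, for
r.e.\ $\Th$, all of $\BPP_\Th$ reduces to one language of
$\BPP_{\IDE+\Con(\Th)}$.
\end{lemma}
\begin{proof}
On input $\langle M,x,1^s\rangle$, the machine $U_W$ checks that $M$ is
enumerated into $W$ within $s$ steps and that the clock of $M$ at $|x|$ is at
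most $s$. If so it simulates $M$ on $x$. In all other cases it rejects. Each of
its acceptance probabilities is either $0$ or some $p_M(x)$ with $M\in W$. For
fixed $M\in W$, the reduction maps $x$ to $\langle M,x,1^s\rangle$, with $s$ a
sufficiently large polynomial in $|x|$. The last claim follows
from~\eqref{eq:refl}.
\end{proof}

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\BPP=\BPP_\Th$ for some consistent r.e.\ theory $\Th$.
\item[(b)] There is an r.e.\ set of triples $(N,k,c)$, where $N$ is total and
non-erratic and satisfies the tail bound of Theorem~\ref{thm:second} with these
$k$ and $c$, whose languages exhaust $\BPP$.
\item[(c)] There is an r.e.\ set of pairs $(M,c)$, where $M$ is clocked and
$|p_M(x)-\frac12|\ge\frac1c$ for all $x$, whose languages exhaust $\BPP$.
\item[(d)] $\BPP$ has a complete problem under polytime many-one reductions.
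\item[(e)] $\BPP$ has a complete problem under polytime Turing reductions.
\item[(f)] $\BPP=\BPP_\Th$, where $\Th$ is $\IDE$ plus one true $\Pi^0_1$
sentence.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). The machines in $W_\Th$ are non-erratic, because $\Th$ is
consistent. The numbers $k$ and $c$ are computed from their clocks.

(b)$\Rightarrow$(c). Stop $N$ after $4c(n+1)^k$ steps. The language is unchanged,
and the acceptance probabilities stay at distance at least
$\frac16-\frac1{16}>\frac1{10}$ from $\frac12$.

(c)$\Rightarrow$(d). Replace each $M$ by the majority of $O(c^2)$ runs. This
gives an r.e.\ set $W$ of non-erratic clocked machines that covers $\BPP$. By
Lemma~\ref{lem:univ}, $\Lang(U_W)$ is complete.

(e)$\Rightarrow$(f). Let a non-erratic clocked machine $M$ decide the complete
problem, and put $\Th=\IDE+\NE(M)$. By Lemma~\ref{lem:turing},
$\BPP\subseteq\BPP_\Th$. The other inclusion holds because $\Th$ is sound.

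The implications (d)$\Rightarrow$(e) and (f)$\Rightarrow$(a) are trivial.
\end{proof}

Thus the hypothesis $\PTIME=\BPP$, from which (a) is derived
in~\cite[Section~5]{ADDOP}, can be replaced by a condition that is both
necessary and sufficient.

\section{The Classes $\BPP_\Th$ Relative to an Algebraic Oracle}\label{sec:oracle}

An oracle $A$ is a sequence of functions $A_\ell:\{0,1\}^\ell\to\{0,1\}$. Its
\emph{multilinear extension} $\tA$ consists of the polynomials
\begin{equation}\label{eq:ml}
\tA_{\ell,\mathbb F}(z)=\sum_{w\in\{0,1\}^\ell}A_\ell(w)
\prod_{i=1}^{\ell}\big(w_iz_i+(1-w_i)(1-z_i)\big),
\end{equation}
one for each arity $\ell$ and each finite field $\mathbb F$. To query $\tA$, a
machine writes in binary a description of $\mathbb F$ and a point of
$\mathbb F^\ell$. A query made within $t$ steps thus has arity at most $t$ and
an answer of $O(t)$ bits.

If $A$ is elementary then so is $\tA$, and $\NE(N^\tA)$ is an ordinary $\Pi^0_1$
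sentence. Following Lemma~\ref{lem:translate}, let $\BPP^\tA_\Th$ be the class
of languages $\Lang(M^\tA)$ with $M$ clocked and $\Th\vdash\NE(M^\tA)$. The
theory may use anything it can prove about this particular oracle. The subclass
$\BPP^A_\Th$ is obtained by allowing only queries to $A$ itself. The machine
constructions of Lemma~\ref{lem:turing} and of Sections~\ref{sec:char}
and~\ref{sec:explicit} only run $M$ as a subroutine. They and their proofs
therefore remain valid relative to $\tA$.

\begin{theorem}\label{thm:oracle}
There is an elementary oracle $A$ with the following property. For every r.e.\
set $W$ of oracle machines, clocked or not, there is a clocked machine $D_W$
that queries only $A$ and satisfies:
\begin{enumerate}
\item $\IDE\vdash(\forall N\in W.\ \NE(N^\tA))\to\NE(D_W^A)$.
\item Suppose that all machines of $W$ are non-erratic relative to $\tA$. If
$N\in W$ is total and $\Lang(N^\tA)=\Lang(D_W^A)$, then for infinitely many $n$
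some run of $N^\tA$ on $1^n$ lasts more than $2^{n/5}$ steps.
\end{enumerate}
\end{theorem}

Item~1 is what connects the oracle to provability: the diagonal machine is
certified as soon as its opponents are. The proof relies on the following lower
bound.

\begin{theorem}[G\"o\"os et al.~{\cite[Section~2.2]{GHRSSY}}]\label{thm:cc}
Let $m=100\log_2\nu$. For $u,v\in(\{0,1\}^m)^\nu$, let $z(u,v)\in\{0,1\}^\nu$
have $i$-th bit $\langle u_i,v_i\rangle\bmod2$. Let $f$ be a total Boolean
function such that $f(u,v)=0$ whenever $z(u,v)$ has weight at most $\nu/3$, and
$f(u,v)=1$ whenever it has weight at least $2\nu/3$. Then the randomized
communication complexity of $f$, with error $\frac13$, is
$\Omega(\sqrt\nu\log\nu)$.
\end{theorem}

\subparagraph*{Blocks.}
Let $n\ge16$, $\nu=2^n$ and $m=100n$. A \emph{block} is a tuple $(a,u;b,v)$,
where $a,b\in\{0,1\}^\nu$ and $u,v\in(\{0,1\}^m)^\nu$. We store it in $A_{2n}$,
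with $(a,u)$ at addresses that begin with $0$ and $(b,v)$ at addresses that
begin with $1$. There is room for this, since $\nu(m+1)\le2^{2n-1}$. Unused
addresses hold $0$. Two kinds of blocks are called \emph{good}, and each good
block has a \emph{value}.
\begin{itemize}
\item A block is \emph{off} if $a$ and $b$ differ in at least $\nu/4$ positions.
Its value is $0$.
\item A block is \emph{on} if $a=b$ and the weight of $z(u,v)$ is either at most
$\nu/3$, in which case the value is $0$, or at least $2\nu/3$, in which case the
value is $1$.
\end{itemize}
The \emph{test} chooses four independent random positions, and rejects if $a$
and $b$ differ at one of them. Otherwise it chooses a further random position
$i$ and outputs the $i$-th bit of $z(u,v)$. It takes time polynomial in $n$.
Since $(3/4)^4<\frac13$, it returns the value of any good block with probability
at least $\frac23$, and $\IDE$ proves this. The strings $a$ and $b$ are there to
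deal with machines whose running time is not known in advance.

\begin{lemma}\label{lem:three}
The following holds for all sufficiently large $n$, with
$t=\lfloor2^{n/5}\rfloor$. Fix any oracle machine $N$ and any functions $A_\ell$
for $\ell\ne2n$, and consider $N^\tA$ on input $1^n$ as the block in $A_{2n}$
varies. Then at least one of the following is true.
\begin{enumerate}
\item[(1)] For some good block, $N$ does not halt within $t$ steps.
\item[(2)] For some good block, $N$ halts within $t$ steps and returns the
opposite of the block's value with probability at least $\frac23$.
\item[(3)] For some block, $N$ halts within $t$ steps and is erratic at $1^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $(a,u)$ to Alice and $(b,v)$ to Bob. They can simulate $t$ steps of $N$ as
follows. Alice tosses $t$ coins and sends them to Bob. When $N$ makes a query of
arity $2n$, each player sends the part of the sum~\eqref{eq:ml} that ranges over
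his or her addresses. The answers to all other queries are known to both.

This protocol uses at most $Ct^2\le C\nu^{2/5}$ bits, for an absolute constant
$C$. Its transcript determines whether $N$ has accepted, has rejected, or is
still running. The blocks that can produce a given transcript form a
combinatorial rectangle.

Assume that (1) fails. By the Gilbert--Varshamov bound there is a set
$\mathcal C\subseteq\{0,1\}^\nu$ with pairwise distances at least $\nu/4$ and
$|\mathcal C|\ge2^{\nu/8}$. For large $n$ this is more than the number of
transcripts. We claim that there is an $a\in\mathcal C$ such that $N$ halts
within $t$ steps on \emph{every} block of the form $(a,u;a,v)$.

If not, choose for each $a\in\mathcal C$ a block $(a,u_a;a,v_a)$ and a
transcript for it at the end of which $N$ is still running. Two distinct words
$a,a'$ receive the same transcript. By the rectangle property, the block
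$(a,u_a;a',v_{a'})$ can produce it too. This block is off, so (1) holds, contrary
to our assumption.

Fix $a$ as in the claim, and assume that (3) also fails. Then for all $u,v$, on
the block $(a,u;a,v)$, the machine returns some bit $f(u,v)$ with probability at
least $\frac23$. The total function $f$ has randomized communication complexity
at most $C\nu^{2/5}$. By Theorem~\ref{thm:cc}, for large $n$ there are $u,v$
such that $(a,u;a,v)$ is on and $f(u,v)$ differs from its value. This is (2).
\end{proof}

\subparagraph*{The Construction.}
Let $(N_j)$ and $(W_e)$ be the standard lists of oracle machines and of r.e.\
sets of them. Fix a map $s\mapsto(e_s,j_s)$, with $e_s,j_s\le s$, that is
computable in time polynomial in $s$ and takes every pair as a value infinitely
often. Put $n_0=16$ and $n_{s+1}=2^{n_s}$.

At stage $s$ we choose the block $\beta_s$ to be stored in $A_{2n_s}$. All other
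functions $A_\ell$ are zero. Call the stage \emph{active} if $N_{j_s}$ is
enumerated into $W_{e_s}$ within $s$ steps. Consider alternatives (1)--(3) for
$N_{j_s}$ and $n=n_s$, with the earlier blocks in place and the later ones set
to zero.
\begin{enumerate}
\item[(I)] If the stage is active and (1) or (2) holds, $\beta_s$ is the first
block that witnesses one of them.
\item[(II)] If the stage is active, (1) and (2) fail, and (3) holds, $\beta_s$
is the first block that witnesses (3).
\item[(III)] Otherwise $\beta_s$ is the all-zero block, which is good.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Each stage is an exhaustive search that is elementary in $n_s$, and the blocks
$\beta_0,\dots,\beta_s$ have at most $2^{2n_s+1}$ bits in total. To compute
$A_\ell$ we only need the stages with $2n_s\le\ell$. So $A$ is defined by a
bounded recursion with a bound elementary in $\ell$. Hence $A$ is elementary,
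and $\IDE$ proves that (I)--(III) hold at every stage $s$ for which $n_s$
exists.

A query made within $2^{n_s/5}$ steps has arity less than $2n_{s+1}$. The
behavior observed at stage $s$ is therefore the behavior relative to the final
oracle, and $\IDE$ proves this too.

Let $W=W_e$. On input $1^{n_s}$ with $e_s=e$, the machine $D_W$ applies the test
to $\beta_s$. It rejects all other inputs. This takes polynomial time.

For item~1, argue in $\IDE$ and assume that all machines of $W$ are non-erratic.
Case~(II) cannot occur at a stage with $e_s=e$, because it would make
$N_{j_s}\in W$ erratic at $1^{n_s}$. So the blocks of all these stages are good,
and $D_W$ is non-erratic. Lemma~\ref{lem:three} is not used here, so it does not
have to be formalized.

For item~2, let $N=N_j\in W$. All sufficiently large stages with
$(e_s,j_s)=(e,j)$ are active. At these stages Lemma~\ref{lem:three} excludes
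case~(III), and we have just excluded case~(II). So $\beta_s$ is good and
witnesses (1) or (2). If it witnesses (2), then $\Lang(N^\tA)$ and
$\Lang(D_W^A)$ disagree on $1^{n_s}$. If the two languages are equal, then
$\beta_s$ witnesses (1) at all these stages, and there are infinitely many of
them.
\end{proof}

\begin{corollary}\label{cor:oracle}
The oracle $A$ has the following properties.
\begin{enumerate}
\item For every consistent r.e.\ theory $\Th$,
\[
\BPP^A_{\IDE+\Con(\Th)}\not\subseteq\BPP^\tA_\Th .
\]
Hence $\BPP^A\not\subseteq\BPP^\tA_\Th$. If $\Th$ is sound, then
$\BPP^\tA_\Th\subsetneq\BPP^\tA_{\Th+\Con(\Th)}$.
\item Let $\Th$ be consistent, but not necessarily r.e. For every
$K\in\BPP^\tA_\Th$, some language of $\BPP^A_\Th$ is not in $\PTIME^{\tA,K}$.
Hence neither $\BPP^\tA_\Th$ nor $\BPP^\tA$ has a complete problem, even under
Turing reductions.
\item No r.e.\ set of non-erratic machines with oracle $\tA$, each running in
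worst-case time $2^{o(n)}$, covers $\BPP^A$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, apply Theorem~\ref{thm:oracle} to the relativized set
$W=W_\Th$. By~\eqref{eq:refl}, the sound theory $\IDE+\Con(\Th)$ proves
$\NE(D_W^A)$. All machines of $W$ are non-erratic and polytime, so none of them
decides $\Lang(D_W^A)$.

For the second item, let $K=\Lang(M^\tA)$ with $\Th\vdash\NE(M^\tA)$. Since
$\Th$ is consistent, $M$ is non-erratic. Let $W$ consist of the machines $R[M]$,
where $R$ ranges over the clocked deterministic machines with oracles $\tA$ and
$K$. By Lemma~\ref{lem:turing}, $\Th$ proves that all machines of $W$ are
non-erratic. So $\Th\vdash\NE(D_W^A)$, that is, $\Lang(D_W^A)\in\BPP^A_\Th$. The
machines of $W$ are polytime and their languages make up $\PTIME^{\tA,K}$, so
this class does not contain $\Lang(D_W^A)$. For the claim about $\BPP^\tA$, take
$\Th$ to be true arithmetic.

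The third item is immediate from Theorem~\ref{thm:oracle}.
\end{proof}

For example, the theories $\IDE$, $\mathsf{I\Sigma}_1$,
$\mathsf{I\Sigma}_2,\dots$, $\mathsf{PA}$ and second-order arithmetic give
strictly increasing classes relative to $\tA$, since each proves the consistency
of those before it.

\begin{remark}[Sharpness of Section~\ref{sec:char}]
Theorems~\ref{thm:first} and~\ref{thm:second}, read as statements about
machines, hold relative to $\tA$. There they cannot be improved in either of the
following ways.

First, the constant $c$ has no computable upper bound in terms of the machine.
Such a bound would give statement (b) or (c) of Theorem~\ref{thm:equiv}, and
hence a complete problem.

Second, for no $\delta>0$ can the tail bound $2^{-j}$ be replaced by
$2^{-j^{1+\delta}}$. Let $W$ be the r.e.\ set of machines certified in this
stronger sense, and suppose that some $N\in W$ decides $\Lang(D_W^A)$, with
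constants $c$ and $k$. If a machine has a run longer than $s$ steps, then it
exceeds $s$ steps with probability at least $2^{-s}$. For the infinitely many
$n$ given by Theorem~\ref{thm:oracle}, take
$j=\lfloor2^{n/5}/(c(n+1)^k)\rfloor$ and $s=cj(n+1)^k$. We obtain
$j^{\delta}\le c(n+1)^k$, which is false for large $n$.
\end{remark}

\section{Conclusion}

The appeal to truth in the characterization of~\cite{ADDOP} can be removed. The
theory $\IDE$ certifies an algorithm for every problem in $\BPP$, provided that
one constant, in the error or in the time, is left unspecified. Specifying it is
equivalent to the long-standing question whether $\BPP$ has a complete problem.
We have not answered that question. We have shown that relativizing and
algebrizing arguments cannot answer it positively, however strong the r.e.\
theory in which the error bounds are to be proved.

\subparagraph*{Future Work}
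Our second characterization relies on two-sided error, because a misleading
sample can produce either answer. It would be interesting to know whether
$\mathbf{RP}$ and $\mathbf{ZPP}$ have similar enumerations that respect their
one-sided or zero error on every input. Another question is which extensions of
$\Th$ weaker than $\Th+\Con(\Th)$ already enlarge $\BPP^\tA_\Th$.

\appendix

\section{Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:translate}]
\emph{1.} Let $M$ have clock $t$. The formula $G_M(x,y)$ says that there are
strings $r$ and $w$ such that:
\begin{itemize}
\item $|r|=t(|x|)$, and the $i$-th bit of $r$ is $1$ exactly when $\Flip(1^i)$
holds;
\item $w$ codes the run of $M$ on $x$ with coins $r$;
\item $y=\epsilon$ if this run accepts, and $y=0$ otherwise.
\end{itemize}
With the usual arithmetization of polytime computations~\cite{Buss} this is a
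$\Sigma^b_1$-formula. The theory $\RS$ proves the existence and uniqueness of
$r$ and $w$ by induction on notation, so $G_M$ is functional. Every value of $r$
arises from the same number of tables for $\Flip$. The two equations follow in
$\IDE$.

\emph{2.} We use Buss's witnessing theorem in its relativized and provable form
(see \cite{Buss,Krajicek}, and \cite[Appendix~A]{ADDOP} for strings). It states
that if $\RS\vdash\forall x.\exists y.G(x,y)$ with $G$ in $\Sigma^b_1$, then
there is a clocked deterministic oracle machine $E$ such that $\RS$ proves that
the output $y$ of $E$ on $x$, with oracle $\Flip$, satisfies $G(x,y)$.

Interpret $\Flip$ as membership in a finite set $\omega$, given as a parameter.
Bounded formulas become elementary predicates, so $\IDE$ proves the
interpretation of every axiom of $\RS$. Hence it proves that, for all $\omega$
and $x$, the output $E^\omega(x)$ is the unique $y$ that satisfies $G(x,y)$
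under $\omega$.

The machine $M_G$ simulates $E$. It answers each new query with a fresh coin and
each repeated query as before, and it accepts if the output is $\epsilon$. For
fixed $x$, the runs of $E$ form a finite binary tree that branches at new
queries. Consider tables for $\Flip$ that are large enough to cover all queries
of $E$ and all strings consulted by $G$. By induction on $d$, a node at depth
$d$ is reached by a fraction $2^{-d}$ of these tables, and by a fraction
$2^{-d}$ of the coin sequences of $M_G$. Summing over the leaves with output
$\epsilon$ gives $p_{M_G}(x)=\mu_G(x,\epsilon)$. For $y\ne\epsilon$, uniqueness
shows that no table satisfies both $G(x,y)$ and $G(x,\epsilon)$. So
$\mu_G(x,y)\le1-p_{M_G}(x)$.

By the two parts, $\IDE$ proves $\NE(M)\to\mathsf{NotErratic}[G_M]$ and
$\mathsf{NotErratic}[G]\to\NE(M_G)$. Both translations preserve the language,
and the last claim follows.
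\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Suppose that a trial uses $t$ coins and that $g$ of its $2^t$ outcomes are
successes, so that $p=g/2^t$. By induction on $K$, the sum of $4^S3^{K-S}$ over
all outcomes of $K$ trials is $(3\cdot2^t+g)^K$. Equivalently, $(4/3)^S$ has
mean $(1+p/3)^K$. Take $K=72h$ and keep only the outcomes with $S$ above the
threshold. This bounds the two probabilities by
\[
\left(\frac{(7/6)^{12}}{(4/3)^7}\right)^{6h}
\qquad\text{and}\qquad
\left(\frac{(10/9)^{12}}{(4/3)^5}\right)^{6h}
\]
respectively. Both fractions are less than $7/8$, and $(7/8)^6<\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:turing}]
Let $q$ be the value of the clock of $R$ on input $x$, and put $h=q+2$. The
machine $R[M]$ simulates $R$. It answers each query by running $M$ on it $72h$
times, and says yes if more than half of the runs accept. This takes polynomial
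time.

Argue in $\IDE$ and assume $\NE(M)$. By Lemma~\ref{lem:tail}, any given query is
answered differently from $\Lang(M)$ with probability at most $2^{-h}$. The
predicate $\Lang(M)$ is elementary, so the run of $R$ on $x$ with this oracle
exists. It makes at most $q$ queries. The simulation leaves this run only if one
of these particular queries is answered wrongly, which happens with probability
at most $q\,2^{-q-2}<\frac13$. The argument is uniform in $R$.
\end{proof}

\end{document}
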